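\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{w_{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\price}{price}

\title{Tight Robust Coresets for $k$-Medians by Random Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Jiang, Li and Wu showed that $k$-medians with $m$ outliers has coresets of size $O(m)+\tilde O(kd\eps^{-2})$ in every metric space of VC or doubling dimension $d$. We give a short proof of this theorem, including its $O(nk)$ running time. The algorithm repeatedly pairs up points and lets a coin move weight within each pair. It computes no approximate solution and no ring decomposition. The analysis treats both notions of dimension together, and it uses neither chaining nor an existing coreset theorem. For robust $(k,z)$-clustering, the same proof gives size $O(m)+\tilde O(kd\eps^{-z-1})$, where the earlier bound had $\eps^{-2z}$.
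\end{abstract}

\tableofcontents

\section{Introduction}

Given a dataset $X$ in a metric space $(M,\dist)$, the robust $k$-medians problem~\cite{CKMN01} seeks a set $C$ of $k$ centers minimizing
\[
\cost^{(m)}(X,C):=\min_{Z\subseteq X,\ |Z|=m}\ \sum_{x\in X\setminus Z}\dist(x,C).
\]
The $m$ discarded points are the outliers, and the case $m=0$ is called vanilla. A robust coreset is a small weighted subset of $X$ that preserves this objective to within a factor $1\pm\eps$, for all center sets and all outlier budgets up to $m$.

Vanilla coresets of size\footnote{The notation $\tilde O(f)$ hides factors polylogarithmic in $f$.} $\tilde O(kd\eps^{-2})$ exist when $d$ bounds the doubling dimension of the space~\cite{CSS21} or the VC dimension of its balls~\cite{CDRSS25}. With outliers, the first bound of the form $O(m)+\mathrm{poly}(k/\eps)$ was obtained in Euclidean space~\cite{HJLW23}. Subsequent constructions were either quadratic in $k$~\cite{HLLW25} or multiplied $m$ by a further factor~\cite{JL25}. Huang, Jiang, Li and Wu~\cite{HJLW25} removed both losses and reached $O(m)+\tilde O(kd\eps^{-2})$. In the worst case this is optimal up to logarithmic factors~\cite{CLSS22,HJLW23}.

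Their proof is long. It combines a decomposition of the data with two coreset constructions, a chaining argument and the optimal vanilla theorems, and doubling metrics require additional machinery. We address the following question.

\begin{quote}
\emph{Does the optimal robust bound have an elementary proof that does not presuppose the vanilla bound?}
\end{quote}

We give such a proof. The only result it borrows, beyond standard inequalities, is the Sauer--Shelah lemma.

\subsection{Our results}

As in~\cite{HJLW25}, evaluating a distance takes constant time. Our first theorem contains Theorems~1.1 and~1.2 of that paper.

\begin{theorem}[Finite VC or doubling dimension]\label{thm:main}
Let $d\ge1$, and let $(M,\dist)$ have VC dimension at most $d$ or doubling dimension at most $d$. Given $X\subseteq M$ of size $n$, integers $k\ge1$ and $0\le m\le n$, and $\eps\in(0,1)$, a randomized algorithm running in $O(nk)$ time returns, with probability at least $0.99$, an $(\eps,m)$-robust coreset of $X$ for $k$-medians of size
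\[
16m+O\big(kd\eps^{-2}\log^2(2kd/\eps)\big).
\]
\end{theorem}

Setting $m=0$ gives a new proof of the vanilla $k$-medians bounds of~\cite{CSS21,CDRSS25}.

\paragraph{Extension to general $z\ge1$.}
In robust $(k,z)$-clustering, all distances in the objective are raised to the power $z$.

\begin{theorem}[General $z$]\label{thm:z}
For every fixed $z\ge1$, Theorem~\ref{thm:main} holds for robust $(k,z)$-clustering with size $16m+O_z\big(kd\eps^{-z-1}\log^2(2kd/\eps)\big)$.
\end{theorem}

This improves the bound $O(m)+\tilde O(kd\eps^{-2z})$ of~\cite[Theorem~D.1]{HJLW25} for every $z>1$. The exponent $z+1$ is the one known for vanilla coresets under bounded VC dimension~\cite{CDRSS25}, and a remark in~\cite[Appendix~D]{HJLW25} leaves open whether it can be attained with outliers.

\subsection{Other related work}

\paragraph{Euclidean spaces.}
Using a different algorithm, \cite{HJLW25} also gives a Euclidean bound that is independent of the dimension. That is a separate theorem, and we do not reprove it. Huang, Li and Wu~\cite{HLW26} have since determined the optimal Euclidean size up to logarithmic factors. They keep the decomposition and the chaining, and handle outliers by duality. For capacitated clustering in finite metrics, Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW26} obtain size $O(k\eps^{-2}\log|M|)$ by ring sampling and a dual analysis.

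\paragraph{Pairing and halving.}
Repeatedly thinning a set by randomly coloring a matching is a classical method in discrepancy theory~\cite{MWW93}, and it has been applied to coresets in machine learning~\cite{KL19}. Random transfers of weight between nearby points appear in the local pivotal method of survey sampling~\cite{GLS12}. For clustering, iterated size reduction was introduced in~\cite{BJKW21}. It was recently combined with two-point summaries that preserve the mass of each cluster~\cite{HHLX26}.

\subsection{Paper organization}

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:alg} presents the algorithm and reduces Theorem~\ref{thm:main} to a lemma about one round, which is proved in Sections~\ref{sec:round} and~\ref{sec:disc}. Appendix~\ref{sec:z} proves Theorem~\ref{thm:z}.

\section{Preliminaries}\label{sec:pre}

We write $a^+=\max\{a,0\}$ and $B(c,r)=\{x\in M:\dist(x,c)\le r\}$. A \emph{center set} is a nonempty $C\subseteq M$ with $|C|\le k$, and $\dist(x,C)=\min_{c\in C}\dist(x,c)$.

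\paragraph{VC and doubling dimension.}
The VC dimension of $M$ is the largest size of a set all of whose subsets can be cut out by balls. The doubling dimension is at most $d$ if every ball is covered by at most $2^d$ balls of half its radius. Throughout, one of these two dimensions is at most $d$. We use this only through the following fact.

\begin{fact}\label{fact:dim}
If the VC dimension is at most $d$, then balls cut out at most $(N+1)^d$ subsets of any set of at most $N$ points. If the doubling dimension is at most $d$ and $\Lambda\ge1$, then every ball of radius $r$ is covered by at most $(2\Lambda)^d$ balls of radius $r/\Lambda$.
\end{fact}

The first statement is the Sauer--Shelah lemma~\cite{Sau72,She72}. The second follows by applying the definition $\lceil\log_2\Lambda\rceil$ times.

\paragraph{Weighted sets and outliers.}
A \emph{weighted set} is a finite $Y\subseteq M$ with positive integer weights $w(x)$. Its size $|Y|$ is its number of points. The input $X$ has unit weights. For an integer $t\ge0$ not exceeding the total weight,
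\[
\cost^{(t)}(Y,C):=\min\sum_{x\in Y}\win(x)\dist(x,C),
\]
where the minimum is over all splittings $w=\win+\wout$ into nonnegative functions with $\sum_x\wout(x)=t$. Once $Y$, $C$ and $t$ are fixed, $(\win,\wout)$ denotes an optimal splitting obtained by removing the $t$ farthest units of weight. In particular, at most $t$ points have $\wout(x)>0$.

\begin{definition}[Robust coresets~\cite{HJLW23,HJLW25}]
A reweighted subset $D$ of $Y$ is an \emph{$(\eps,m)$-robust coreset} of $Y$ if, for all center sets $C$ and all $t\in\{0,\dots,m\}$,
\[
|\cost^{(t)}(D,C)-\cost^{(t)}(Y,C)|\le\eps\cost^{(t)}(Y,C).
\]
\end{definition}

We need the standard dual form of a trimmed sum, which was used for robust coresets in~\cite{HLW26}.

\begin{lemma}[Dual formula]\label{lem:dual}
Fix $Y$, $C$ and $t$. For $\lambda\ge0$, let $L_Y(\lambda)=\sum_{x\in Y} w(x)\min\{\dist(x,C),\lambda\}-t\lambda$. Then $\cost^{(t)}(Y,C)=\max_{\lambda\ge0}L_Y(\lambda)$. Moreover,
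\begin{equation}\label{eq:slack}
\cost^{(t)}(Y,C)-L_Y(\lambda)=\sum_x\win(x)\big(\dist(x,C)-\lambda\big)^++\sum_x\wout(x)\big(\lambda-\dist(x,C)\big)^+.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $w=\win+\wout$ and $t=\sum_x\wout(x)$ gives~\eqref{eq:slack}. Its right side is nonnegative. It vanishes when $\lambda$ is the largest distance to $C$ of a point with $\win(x)>0$, or when $\lambda=0$ if there is no such point.
\end{proof}

\section{Technical overview}\label{sec:overview}

\paragraph{Review of prior results.}
The construction of~\cite{HJLW25} starts from an approximate solution and splits the data into far points, an inner part, and layers of rings with a common radius. The inner part is reduced to the vanilla theorem. Each layer is split again by cluster size, sampled and reweighted. For a given center set, chaining controls the clusters without outliers, and a range-space argument controls the clusters on the boundary. In doubling metrics, the latter needs the smoothed distances of~\cite{HJLW18}.

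\paragraph{Pairs in place of clusters.}
We only try to remove a constant fraction of the current $N$ points. Within a pair, a coin moves the smaller of the two weights in one direction or the other, which deletes a point at least half of the time. The price of the pair is the weight moved times the distance it travels. By the pigeonhole principle, a greedy matching finds $N/4$ pairs whose price is $O(1/N)$ times the cost of \emph{every} solution, so no reference solution is needed.

\paragraph{Random radii in place of chaining.}
A distance is an integral of indicators of balls, as in~\cite{HJLW23}. However, the weights may span many orders of magnitude, and a separate union bound at each scale would pay for all $k$ centers at every scale. We instead test each pair at a single radius, taken from a randomly shifted geometric grid of ratio $N^2$. Each center then matters at only one level of the grid, since at higher levels it can be replaced by a data point. This is a form of the layering idea of~\cite{CDRSS25}. One union bound now covers all scales. We state it with a quadratic offset, as in~\cite{LRS15}.

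\paragraph{Handling outliers.}
The dual formula turns the robust cost into a maximum of sums of truncated distances. The error caused by inlier weight is small compared with the cost. The error caused by outlier weight may be large, but it never exceeds the gap~\eqref{eq:slack}, so it does not affect the maximum. The idea of tolerating larger errors at worse dual solutions appears in~\cite{PSSW26}.

\section{The Coreset Construction}\label{sec:alg}

For distinct points $x,y$ of a weighted set, let
\[
\price(x,y):=\min\{w(x),w(y)\}\cdot\dist(x,y).
\]
Algorithm~\ref{alg} performs one round of size reduction. It preserves the total weight, and all weights remain integers.

\begin{algorithm}[ht]
\caption{$\mathrm{Reduce}(Y,k)$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A weighted set $Y$ with $N$ points
\STATE split $Y$ arbitrarily into blocks of $16k$ points, the last one possibly smaller
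\WHILE{some block has two unmatched points}
\STATE take any unmatched $x$ in it, and match $x$ to the unmatched $y\ne x$ in the same block that minimizes $\price(x,y)$
\ENDWHILE
\STATE $P\gets$ the $\lceil N/4\rceil$ pairs of lowest price
\STATE write each $p\in P$ as $(x_p,y_p)$ with $w(x_p)\le w(y_p)$, and set $w_p\gets w(x_p)$
\STATE draw independent uniform signs $\sigma_p\in\{-1,1\}$; if fewer than half are $-1$, negate all of them
\STATE for each $p\in P$, add $\sigma_pw_p$ to the weight of $x_p$ and subtract it from the weight of $y_p$
\RETURN the set $D$ of points with positive weight
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Performance of one round]\label{lem:round}
Suppose $N\ge16(m+k)$, and let $K=10kd\ln^2N$. Algorithm~\ref{alg} takes $O(Nk)$ time and returns at most $7N/8$ points. With probability at least $1-N^{-2}$, its output is an $(\eps_N,m)$-robust coreset of $Y$, where $\eps_N=65\sqrt{K/N}$.
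\end{lemma}

We prove the lemma in Section~\ref{sec:round}. The main theorem follows by iterating it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=\lceil c\,kd\eps^{-2}\ln^2(2kd/\eps)\rceil$, where the absolute constant $c$ is large enough that, in particular, $Q\ge100$. Starting from $X$, apply Algorithm~\ref{alg} as long as more than $16(m+k)+Q$ points remain. The output has the claimed size. The sizes decrease geometrically, so the total time is $O(nk)$.

Each value $N>Q$ is the starting size of at most one round. Hence some round fails with probability at most $\sum_{N>Q}N^{-2}\le 1/Q\le0.01$. Suppose that none fails. The $j$-th round from the end, for $j=0,1,\dots$, starts with at least $(8/7)^jQ$ points. Since $N^{-1/4}\ln N$ is decreasing for $N\ge100$, the errors $\eps_N$ sum to at most
\[
65\sqrt{10kd}\cdot\frac{\ln Q}{\sqrt Q}\sum_{j\ge0}(7/8)^{j/4}\le\frac\eps2
\]
for large enough $c$. Altogether, every robust cost is multiplied by a factor in $[1-\eps/2,e^{\eps/2}]\subseteq[1-\eps,1+\eps]$.
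\end{proof}

\section{Proof of Lemma~\ref{lem:round}: Analysis of One Round}\label{sec:round}

Let $\tau>0$ be the largest price of a pair in $P$. It is determined before the signs are drawn. We use two lemmata. The first, proved in Section~\ref{sec:cheap}, compares $\tau$ with the cost.

\begin{lemma}[The pairs are cheap]\label{lem:cheap}
For every center set $C$ and every $t\in\{0,\dots,m\}$, we have $N\tau\le32\cost^{(t)}(Y,C)$.
\end{lemma}

The second, proved in Section~\ref{sec:disc}, bounds the effect of the signs.

\begin{lemma}[Discrepancy of truncated distances]\label{lem:disc}
Fix $\theta>0$, and let the $\sigma_p$ be independent uniform signs. With probability at least $1-N^{-2}$, the following holds for all center sets $C$ and all $\lambda\ge0$. Put $f(x)=\min\{\dist(x,C),\lambda\}$, $g_p=|f(x_p)-f(y_p)|$ and $h_p=\max\{f(x_p),f(y_p)\}$. Then
\begin{equation}\label{eq:disc}
\Big|\sum_{p\in P}\sigma_pw_p\big(f(x_p)-f(y_p)\big)\Big|\le K\theta+\sum_{p\in P}w_pg_p\min\Big\{1,\frac{w_ph_p}{\theta}\Big\}.
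\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Matching a point takes $O(k)$ time, and $P$ is found by linear-time selection. Every pair with $\sigma_p=-1$ loses $x_p$, so at least $|P|/2\ge N/8$ points disappear.

Let $\eta=\sqrt{K/N}$ and $\theta=\tau/\eta$, so that $K\theta=\eta N\tau$. Assume that the event of Lemma~\ref{lem:disc} holds. Negating all signs does not affect this event. Fix $C$, $t\le m$ and $\lambda$, and put $\Gamma=\cost^{(t)}(Y,C)$. The left side of~\eqref{eq:disc} equals $|L_D(\lambda)-L_Y(\lambda)|$.

Consider a pair $p$. Let $x$ be its endpoint nearer to $C$, and let $\ell=\dist(x_p,y_p)$. Then $w_p\ell\le\tau$, and
\[
g_p\le\big(\lambda-\dist(x,C)\big)^+,\qquad g_p\le\ell,\qquad h_p\le\dist(x,C)+\ell.
\]
Since $w_p\le w(x)$, we can write $w_p=\alpha+\beta$ with $0\le\alpha\le\wout(x)$ and $0\le\beta\le\win(x)$. Use the first entry of the minimum for $\alpha$ and the second for $\beta$. As $w_pg_p/\theta\le\eta$, this gives
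\begin{equation}\label{eq:pair}
\begin{aligned}
w_pg_p\min\Big\{1,\frac{w_ph_p}{\theta}\Big\}&\le\alpha g_p+\eta\beta h_p\\
&\le\wout(x)\big(\lambda-\dist(x,C)\big)^++\eta\big(\win(x)\dist(x,C)+\tau\big).
\end{aligned}
\end{equation}
Now sum over the pairs, which are disjoint. By~\eqref{eq:slack}, the first terms add up to at most $\Gamma-L_Y(\lambda)$. The second terms add up to at most $\eta(\Gamma+N\tau)$. Therefore~\eqref{eq:disc} and Lemma~\ref{lem:cheap} yield
\[
|L_D(\lambda)-L_Y(\lambda)|\le\Gamma-L_Y(\lambda)+\eta(\Gamma+2N\tau)\le\Gamma-L_Y(\lambda)+65\eta\Gamma.
\]
Thus $L_D(\lambda)\le(1+65\eta)\Gamma$ for every $\lambda$. At a maximizer of $L_Y$ we have $L_Y(\lambda)=\Gamma$, and so $L_D(\lambda)\ge(1-65\eta)\Gamma$. Lemma~\ref{lem:dual}, applied to $D$, completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cheap}: The pairs are cheap}\label{sec:cheap}

Put $\Gamma=\cost^{(t)}(Y,C)$. Call $x$ \emph{good} if $\wout(x)=0$ and $w(x)\dist(x,C)\le16\Gamma/N$. All but at most $m+N/16$ points are good. Group the good points into \emph{cells} according to their block and their nearest center in $C$, breaking ties arbitrarily. There are at most $k\lceil N/(16k)\rceil\le N/16+k$ cells. Two points $x,y$ of the same cell satisfy
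\[
\price(x,y)\le w(x)\dist(x,C)+w(y)\dist(y,C)\le32\Gamma/N.
\]

Suppose that $x$ chooses a partner at a price above $32\Gamma/N$. Then either $x$ is not good, or it is the last unmatched point of its cell. The latter happens at most once per cell, so there are at most $m+k+N/8\le3N/16$ such pairs. The algorithm forms $\lfloor N/2\rfloor$ pairs in total. Hence at least $5N/16-1/2\ge N/4$ of them have price at most $32\Gamma/N$, and so does every pair in $P$. \qed

\section{Proof of Lemma~\ref{lem:disc}: Discrepancy of Truncated Distances}\label{sec:disc}

Let $\Lambda=N^2$, and let $V$ be the set of endpoints of the pairs in $P$. Recall that $|V|\le N$ and $N\ge16$.

\subsection{Counting at separated radii}

Suppose that each $x\in V$ is assigned a radius $u_x>0$. For $c\in M$, let
\[
T(c)=\{x\in V:\dist(x,c)\le u_x\}.
\]
Call $c$ \emph{clear} if $|\dist(x,c)-u_x|>u_x/\Lambda$ for all $x\in V$. The next lemma is the only place where the dimension enters.

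\begin{lemma}[Clear centers cut out few sets]\label{lem:count}
If any two of the radii are equal or differ by a factor of at least $\Lambda$, then $T(c)$ takes at most $N^{5d}$ values as $c$ ranges over the clear points of $M$.
\end{lemma}

\begin{proof}
Let $c$ be clear. By the triangle inequality,
\begin{equation}\label{eq:move}
\text{if }\dist(c,c')\le u_x/\Lambda,\text{ then }x\in T(c)\iff x\in T(c').
\end{equation}
Suppose that $T(c)$ is nonempty, and let $a\in T(c)$ have the smallest radius. Then $c\in B(a,u_a)$, and $T(c)$ contains no point with $u_x<u_a$.

\emph{VC dimension.} If $u_x>u_a$, then $\dist(c,a)\le u_a\le u_x/\Lambda$, so~\eqref{eq:move} applies with $c'=a$. If $u_x=u_a$, then $x\in T(c)$ exactly when $x\in B(c,u_a)$. Hence $T(c)$ is determined by $a$ and the set $V\cap B(c,u_a)$, for which there are at most $(N+1)^d$ choices.

\emph{Doubling dimension.} Fix a cover of $B(a,u_a)$ by at most $(2\Lambda)^d$ balls of radius $u_a/\Lambda$, and let $c'$ be the center of one that contains $c$. Then~\eqref{eq:move} applies to all $x$ with $u_x\ge u_a$. Hence $T(c)$ is determined by $a$ and $c'$.

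In both cases there are at most $1+N\cdot N^{3d}\le N^{5d}$ possibilities.
\end{proof}

\subsection{Averaging over a shift}

Assign to each pair $p$ the \emph{window} $W_p=[\theta/(\Lambda w_p),\,\theta/w_p)$. For a \emph{shift} $s\in[1,\Lambda)$, let $u_p(s)$ be the unique number in $W_p$ of the form $s\Lambda^j$ with $j\in\mathbb Z$. Give both endpoints of $p$ the radius $u_p(s)$. For every $s$, these radii satisfy the hypothesis of Lemma~\ref{lem:count}.

We equip $[1,\Lambda)$ with the measure $d\mu=ds/s$, of total mass $2\ln N$. On a logarithmic scale, the map $s\mapsto u_p(s)$ is a translation modulo $\ln\Lambda$. It therefore carries $\mu$ to the measure $du/u$ on $W_p$.

Given $C$ and $\lambda$, define
\[
\chi_p(u)=\one[f(x_p)>u]-\one[f(y_p)>u],\qquad v_p(s)=w_p\,u_p(s)\,\chi_p(u_p(s)).
\]
Then $f(x_p)-f(y_p)=\int_0^\infty\chi_p(u)\,du$ and $|v_p(s)|\le\theta$. Changing variables gives
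\begin{equation}\label{eq:moments}
\int v_p\,d\mu=w_p\int_{W_p}\chi_p(u)\,du,\qquad
\int \frac{v_p^2}{\theta}\,d\mu=w_p\int_{W_p}|\chi_p(u)|\,\frac{w_pu}{\theta}\,du.
\end{equation}

\paragraph{The event.}
Call a shift $s$ \emph{clear for $C$} if all centers of $C$ are clear for the radii given by $s$. Let $F_s\subseteq\mathbb R^P$ consist of $0$ and the vectors $\pm v(s)$, over all $(C,\lambda)$ such that $s$ is clear for $C$. We have $f(x_p)>u_p(s)$ exactly when $u_p(s)<\lambda$ and $x_p\notin\bigcup_{c\in C}T(c)$, and likewise for $y_p$. So $v(s)$ is determined by the sets $T(c)$ for $c\in C$, together with the set $\{p:u_p(s)<\lambda\}$, which has at most $N$ possible values. By Lemma~\ref{lem:count},
\[
|F_s|\le1+2N\cdot N^{5kd}\le N^{7kd}.
\]
Define\footnote{This function is measurable. We may take $\lambda$ different from every $u_p(s)$, and then $C$ and $\lambda$ realize their pattern $(\chi_p(u_p(s)))_p$ through strict inequalities. So the shifts at which a given pattern occurs form an open set, apart from the finitely many $s$ where some $u_p$ jumps.}
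\[
\Psi(s)=\sum_{v\in F_s}\exp\Big(\frac{2\langle\sigma,v\rangle}{\theta}-\frac{2\|v\|_2^2}{\theta^2}\Big)\ge1.
\]
Since $\E e^{\langle\sigma,b\rangle}\le e^{\|b\|_2^2/2}$ for every vector $b$, each summand has expectation at most $1$. By Markov's inequality, with probability at least $1-N^{-2}$, the average of $\Psi$ under $\mu$ is at most $N^{9kd}$. On this event, Jensen's inequality gives
\begin{equation}\label{eq:event}
\int\ln\Psi\,d\mu\le 2\ln N\cdot 9kd\ln N=18kd\ln^2N.
\end{equation}
The event does not depend on $C$ or $\lambda$. Assume that it holds, and fix $C$ and $\lambda$.

\paragraph{Inside the windows.}
If $s$ is clear for $C$, then $\pm v(s)\in F_s$. Each summand of $\Psi(s)$ is at most $\Psi(s)$, so
\[
|\langle\sigma,v(s)\rangle|\le\frac{\|v(s)\|_2^2}{\theta}+\frac\theta2\ln\Psi(s).
\]
If $s$ is not clear for $C$, then $|\dist(x,c)-u_x|\le u_x/\Lambda$ for some $x\in V$ and $c\in C$. For fixed $x$ and $c$, this confines $u_x$ to an interval of $du/u$-measure at most $\ln\frac{\Lambda+1}{\Lambda-1}\le3/\Lambda$. These shifts therefore have measure at most $3kN/\Lambda=3k/N$, and on them we use $|\langle\sigma,v(s)\rangle|\le N\theta$. Integrating over $s$ and applying~\eqref{eq:moments} and~\eqref{eq:event}, we obtain
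\begin{equation}\label{eq:inside}
\Big|\sum_p\sigma_pw_p\int_{W_p}\chi_p(u)\,du\Big|\le\big(9kd\ln^2N+3k\big)\theta+\sum_pw_p\int_{W_p}|\chi_p(u)|\,\frac{w_pu}{\theta}\,du.
\end{equation}

\paragraph{Outside the windows.}
Here we ignore the signs. The values of $u$ below the windows contribute at most $\sum_pw_p\cdot\theta/(\Lambda w_p)\le\theta$ to the left side of~\eqref{eq:disc}. The values above the windows contribute at most $\sum_pw_p\int_{\theta/w_p}^\infty|\chi_p(u)|\,du$. We add these bounds to~\eqref{eq:inside} and note that $9kd\ln^2N+3k+1\le K$. It follows that the left side of~\eqref{eq:disc} is at most
\[
K\theta+\sum_pw_p\int_0^\infty|\chi_p(u)|\min\Big\{1,\frac{w_pu}{\theta}\Big\}\,du.
\]
Finally, $|\chi_p|$ is the indicator of an interval of length $g_p$ with right endpoint $h_p$. This proves~\eqref{eq:disc}. \qed

\appendix

\section{Extension to General $z\ge1$}\label{sec:z}

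We prove Theorem~\ref{thm:z}. Replace $\dist$ by $\dist^z$ in the definitions of the cost, the price, $L_Y$ and $f$, and let $K=10zkd\ln^2N$. The algorithm and Lemma~\ref{lem:dual} are otherwise unchanged. The remaining steps are modified as follows.

\paragraph{Cheap pairs.}
In Section~\ref{sec:cheap}, define good points using $\dist^z$. Since $(a+b)^z\le2^{z-1}(a^z+b^z)$, two points of one cell have price at most $2^{z+4}\Gamma/N$. The same count then gives $N\tau\le2^{z+4}\Gamma$.

\paragraph{Discrepancy.}
In Section~\ref{sec:disc}, use the windows $[\theta/(\Lambda^zw_p),\theta/w_p)$, the shifts $s\in[1,\Lambda^z)$ and the grid $\{s\Lambda^{zj}:j\in\mathbb Z\}$. Give the endpoints of $p$ the radius $u_p(s)^{1/z}$. These radii are again equal or a factor of at least $\Lambda$ apart, so Lemma~\ref{lem:count} applies as stated. The total mass of $\mu$ is multiplied by $z$, and so is the bound on the measure of the shifts that are not clear. Nothing else changes, so~\eqref{eq:disc} holds with the new $K$.

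\paragraph{One round.}
Take $\eta=(K/N)^{1/(z+1)}$ and $\theta=\tau/\eta^z$, so that again $K\theta=\eta N\tau$. Let $x,\ell,\alpha,\beta$ be as in the proof of Lemma~\ref{lem:round}. We now have $w_p\ell^z\le\tau$. The function $f^{1/z}$ is $1$-Lipschitz, which gives $g_p\le z\ell h_p^{1-1/z}$. Since $\min\{1,a\}\le a^{1/z}$ for $a\ge0$,
\[
g_p\min\Big\{1,\frac{w_ph_p}{\theta}\Big\}\le zh_p\Big(\frac{w_p\ell^z}{\theta}\Big)^{1/z}\le z\eta h_p.
\]
Also $h_p\le2^{z-1}(\dist^z(x,C)+\ell^z)$. In place of~\eqref{eq:pair}, the term of $p$ is therefore at most
\[
\alpha g_p+z\eta\beta h_p\le\wout(x)\big(\lambda-\dist^z(x,C)\big)^++z2^{z-1}\eta\big(\win(x)\dist^z(x,C)+\tau\big).
\]
Summing as before shows that a round has relative error $O_z(\eta)$.

\paragraph{Iteration.}
The errors $O_z\big((kd\ln^2N/N)^{1/(z+1)}\big)$ are again dominated by a geometric series. They sum to at most $\eps/2$ if we take $Q=\lceil c_zkd\eps^{-z-1}\ln^2(2kd/\eps)\rceil$ with $c_z$ large enough. The bounds on the running time and the failure probability are unchanged. \qed

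\end{document}
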